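\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\reals{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\width}{width}

\begin{document}

\title{Instance-Optimal Kinetic Delaunay Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points that move in $\reals^d$, for any fixed $d\ge2$, along polynomial trajectories of bounded degree. We determine, up to a constant factor and \emph{for each individual motion}, the least number of simplices that a well-shaped mesh of $P$ must use over time. Here Steiner points are allowed and may move arbitrarily, and a simplex counts as new once its size has changed by more than a fixed factor. The answer is $\Theta(S+J)$, where $S$ is the familiar integral of the local feature size and $J$ is an explicit space-time integral of relative speeds, which we call the \emph{strain} of the motion.

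The optimum is attained by an online kinetic data structure. At every moment its mesh (a) is a Delaunay triangulation, (b) has optimal size up to a constant factor, (c) has bounded aspect ratio, and hence no slivers, and (d) has only stable facets, in the sense of Agarwal et al. If changes of size are not charged, the structure is still within a factor $O(\log\Delta)$ of every well-shaped mesh with piecewise polynomial flight plans, where $\Delta$ is the spread. It makes $O(n^2\log(1+\Delta/n))$ changes in every dimension, and this is tight in the first cost model. The previous bound for kinetic mesh refinement was $O(n^2\log^3\Delta)$, in the plane only and with no guarantee for individual motions.
\end{abstract}

\section{Introduction}

\paragraph{Delaunay triangulations under motion.}
A simulation of moving particles or of a deforming medium needs a triangulation that follows the motion. In the framework of \emph{kinetic data structures} (KDS) of Basch, Guibas and Hershberger~\cite{BGH}, the points move along known trajectories, the triangulation is repaired at discrete times, and the main quantity of interest is the total number of repairs.

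The Delaunay triangulation is the natural candidate, but it is hard to control. Albers et al.~\cite{AGMR} bounded the number of its changes in $\reals^d$ by roughly $n^{d+1}$, and Rubin~\cite{Rubin} obtained $O(n^{2+\eps})$ for unit-speed motion along lines in the plane. In higher dimensions it can have $\Theta(n^{\lceil d/2\rceil})$ simplices at a single moment. Agarwal et al.~\cite{SDG} proposed to keep, in the plane, only the \emph{$\alpha$-stable} edges, whose endpoints see the dual Voronoi edge at an angle of at least $\alpha$. They maintain such a graph with nearly quadratically many events. It need not be connected, and they asked how to complete it to a triangulation that also changes rarely.

\paragraph{Meshes.}
For mesh generation, one of the applications behind that question, an arbitrary triangulation does not suffice. The simplices must be well shaped, and this requires Steiner points. The stationary problem is well understood~\cite{BEG,MV,Ruppert}. If $f(x)$ is the distance from $x$ to its second nearest point of $P$, then the smallest well-shaped mesh of $P$ has $\Theta(\int f^{-d})$ simplices. This holds for every single input, and there are algorithms that attain it.

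Much less is known for moving points. The closest earlier work is by Acar, Hudson and T\"urko\u{g}lu~\cite{AHT} (see also~\cite{Tur}). They maintain a size-optimal Delaunay mesh in the plane with $O(n^2\log^3\Delta)$ events, each handled in $O(\log\Delta)$ time, where $\Delta$ is the spread. Quadratically many changes can be necessary even with Steiner points~\cite{ABBGH}, so their bound is nearly optimal in the worst case. A worst-case bound, however, does not prevent a structure from making $n^2$ changes on a motion for which $n$ would do. Guarantees for individual motions have been obtained for simpler objects, in the incremental model of Mount et al.~\cite{MNPSW}. In particular, Cho, Mount and Park~\cite{CMP} give competitive algorithms for nets and net trees with slack.

\paragraph{The strain of a motion.}
We look for the kinetic counterpart of $\int f^{-d}$. Let $w(x,t)$ be the largest relative speed, at time $t$, of two points of $P$ within distance $40f(x,t)$ of $x$. Put
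\begin{equation}\label{eq:SJ}
S=\max_t\int\frac{dx}{f(x,t)^d},\qquad
J=\iint\frac{w(x,t)}{f(x,t)^{d+1}}\,dx\,dt .
\end{equation}
We call $J$ the \emph{strain}. Informally, $f^{-d}$ is the density of the simplices and $w/f$ is the rate at which they wear out.

The \emph{cost} of a kinetic mesh is the number of simplices that it ever creates. The mesh is \emph{$A$-stable} if each simplex has a nominal size $\ell$ such that, as long as it lives, its width is at least $\ell/A$ and its diameter is at most $\ell$. Simplices may rotate freely and the Steiner points may follow any continuous paths. Stability can also be read as an accounting rule: a mesh of aspect ratio at most $A/4$ becomes $A$-stable if we count a simplex as new whenever its diameter has doubled or halved.

\paragraph{Overview of our results.}
Our main result, Theorem~\ref{thm:main}, is that for every polynomial motion of bounded degree and every sufficiently large constant $A$, the least cost of an $A$-stable kinetic mesh is
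\[
\Theta(S+J),
\]
and that one online algorithm, which does not depend on $A$, attains this bound. Its mesh is a size-optimal Delaunay triangulation all of whose facets are $\alpha$-stable. The competing meshes need not be Delaunay or small, and they may be designed with the whole motion in view. Thus, once Steiner points are admitted, being Delaunay and being stable in the sense of~\cite{SDG} cost only a constant factor.

Section~\ref{sec:mesh} describes the mesh, and Section~\ref{sec:kds} turns it into a KDS with $O(S)$ storage and total processing time $O((S+J)\log S)$. The construction combines known ingredients: Delaunay refinement~\cite{Ruppert}, the avoidance of slivers by a careful choice of each new point~\cite{Chew,Li}, a margin against cosphericity~\cite{BDG}, and Steiner points that travel with input points~\cite{AHT}. We add a lazy deletion rule, under which every deletion is paid for by strain.

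Section~\ref{sec:lower} proves the lower bound. The difficulty is that a competing mesh may be much finer than ours and may change at other places and times. The argument uses only the fact that a mesh is a spanner, so it applies to all kinetic spanners whose edges change their lengths boundedly. It also shows that, if changes of size are free but changes of flight plan are not, our mesh is within a factor $O(\log\Delta)$ of the optimum.

Section~\ref{sec:prop} shows that the worst-case value of $S+J$ is $\Theta(n^2\log(1+\Delta/n))$ in every dimension. It also extends the constant-factor guarantee, against a stiffer class of meshes, to arbitrary continuous motions. All our upper bounds use Steiner points; we make no claim about the Delaunay triangulation of $P$ alone.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The motion.}
Fix $d\ge2$. The $n\ge2$ points of $P$ move in the cube $[0,1]^d$ during the time interval $[0,1]$ and stay at mutual distance at least $1/\Delta$, where $\Delta\ge2$. (So the spread is measured relative to the cube.) To avoid a separate treatment of the boundary, we mesh the flat torus $\TT=\reals^d/(2\mathbb Z)^d$, which contains the cube isometrically. We write $|xy|$ for distance in $\TT$ and $\dot p$ for the velocity of $p$.

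Unless stated otherwise, the motion is \emph{algebraic}: each coordinate is a polynomial in $t$ of degree at most $s$. Hidden constants depend only on $d$, $s$ and $A$. We use Markov's inequality~\cite{BE}: a polynomial of degree at most $s$ whose absolute value is at most $M$ on an interval $I$ has derivative at most $2s^2M/|I|$ in absolute value on $I$. By projecting onto a line, the same holds for vector-valued polynomials.

\paragraph{Feature size.}
Let $f$, $w$, $S$ and $J$ be as in~\eqref{eq:SJ}, with integrals over $\TT$, and put $S(t)=\int f(x,t)^{-d}dx$. We usually omit $t$. The function $f$ is $1$-Lipschitz in $x$ and lies between $1/(2\Delta)$ and $\sqrt d$. For $p\in P$, the value $f(p)$ is the distance from $p$ to the rest of $P$. Integration in polar coordinates gives, for $z\in\TT$ and $\rho>0$,
\begin{equation}\label{eq:int}
\int\frac{dx}{\max\{\rho,|xz|\}^{d+1}}=O(1/\rho),\qquad
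\int\frac{dx}{\max\{\rho,|xz|\}^{d}}=O(\log(2+1/\rho)).
\end{equation}
In particular, $S=O(n\log\Delta)$.

\paragraph{Kinetic meshes.}
A \emph{mesh} is a triangulation of $\TT$ by straight simplices whose vertices include $P$. The \emph{aspect ratio} of a simplex is its diameter divided by its width. A \emph{kinetic mesh} is a finite sequence of meshes, valid on consecutive closed intervals that cover $[0,1]$, with continuously moving vertices. The time that a $d$-simplex spends in it is divided into one or more intervals. The simplex together with one such interval is an \emph{element}, and the \emph{cost} is the number of elements. The kinetic mesh is \emph{$A$-stable} if each element $\sigma$ has a number $\ell_\sigma$ with
\[
\ell_\sigma/A\le\width\sigma\le\diam\sigma\le\ell_\sigma
\]
throughout its interval.

The next lemma is standard (for part (ii) see~\cite{MV,Ruppert}). We include a proof for our setting.

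\begin{lemma}\label{lem:static}
Suppose that all simplices of a mesh of $P(t)$ have aspect ratio at most $A$. Then (i) any two vertices $u,v$ are joined by a path of edges of length at most $A|uv|$, and (ii) the mesh has $\Omega(S(t))$ simplices.
\end{lemma}

\begin{proof}
Take a function on the vertices that changes along each edge by at most the length of that edge, and extend it linearly over each simplex $\sigma$. Its values on $\sigma$ differ by at most $\diam\sigma$, so its gradient has norm at most $\diam\sigma/\width\sigma$. Hence the extension is $A$-Lipschitz. Applying this to the graph distance from $u$ gives (i).

For (ii), apply it to the length $H(v)$ of the shortest edge at $v$. All solid angles are $\Omega(1)$, so $O(1)$ simplices meet at a vertex. They are connected through common facets, and simplices with a common facet have diameters within a factor $A$. Thus $H=\Omega(\diam\sigma)$ on $\sigma$. Let $p,q$ be the two points of $P$ nearest to $x$. The open star of $p$ contains the open ball of radius $H(p)/A$ about $p$, so $H(p)\le A|pq|\le2Af(x)$. It follows that $H(x)\le3Af(x)$, and so $\int_\sigma f^{-d}=O(1)$ for every $\sigma$.
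\end{proof}

A facet of a Delaunay triangulation is \emph{$\alpha$-stable} if its vertices see the dual Voronoi edge at an angle of at least $\alpha$. For $d=2$ this is the definition of~\cite{SDG}.

\section{A Lazy Kinetic Delaunay Mesh}\label{sec:mesh}

In this section the motion need only be continuous, and piecewise $C^1$ wherever $J$ is used. We choose three positive constants $\eps,\eta,\delta$ in this order, each sufficiently small in terms of $d$ and of the earlier ones.

\subsection{The scheme}

We maintain a set $M\supseteq P$ of vertices and its Delaunay triangulation. During a repair, ties are broken by a fixed symbolic perturbation. We assume that each vertex $v$ always has an estimate $g(v)$ with
\begin{equation}\label{eq:g}
f(v)\le g(v)\le1.1f(v),
\end{equation}
which varies continuously apart from finitely many updates. One may take $g=f$; Section~\ref{sec:kds} supplies an estimate that is cheaper to maintain.

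The life of a vertex is divided into \emph{terms}. At the start of a term we set $r_v=g(v)$, and $r_v$ stays fixed until the term ends. A Steiner point serves a single term. It has an \emph{anchor}, a point of $P$ within distance $r_v$ of it, and it moves by the same translation as its anchor. A point of $P$ is its own anchor. Vertices are ordered by their insertion, the points of $P$ being the oldest.

\paragraph{Inserting a point.}
A ball $B(c,R)$ with no vertex in its interior is \emph{admissible} if
\[
0.45\,\eps f(c)\le R\le24\,\eps f(c).
\]
Consider the vertices in $B(c,50R)$, the flats spanned by at most $d$ of them, and the spheres through $d+1$ affinely independent ones. To \emph{split} the ball, we insert a point $y\in B(c,R/2)$ at distance at least $\eta R$ from all these flats and spheres. By invariant (I2) below there are $O(1)$ of them. Each excludes an $O(\eta)$ fraction of $B(c,R/2)$, so $y$ exists. Since $f(y)\le(1+12\eps)f(c)$, at the time of insertion we have
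\begin{equation}\label{eq:birth}
R\ge\eps r_y/3,\qquad |yu|\ge R/2\ge\eps f(y)/5\ge\eps r_y/5.5
\quad\text{for all other vertices }u.
\end{equation}

At time $0$ we start with $M=P$. As long as some ball $B(x,\eps f(x)/2)$ has no vertex in its interior, we split it.

\paragraph{The rules.}
From then on we apply the following rules whenever possible, one at a time, always giving priority to (R1).
\begin{itemize}
\item[(R1)] If a Delaunay simplex has circumradius at least $\eps r_u$ for one of its vertices $u$, split its circumscribed ball.
\item[(R2)] If $g(v)\le r_v/2$ or $g(v)\ge2r_v$, end the term of $v$. A Steiner point is then deleted, and a point of $P$ starts a new term.
\item[(R3)] Let $v$ be a Steiner point and let $u$ be an older vertex within two edges of it. If the vector $u-v$ differs by at least $\delta r_v$ from its value when $v$ was inserted, end the term of $v$ and delete it.
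\end{itemize}
We call the mesh \emph{quiet} when no rule applies. The initial mesh is quiet.

\subsection{Quality of the mesh}

We will show that the following invariants always hold after the initial construction, even between two steps of a repair.
\begin{itemize}
\item[(I1)] $r_v/3\le f(v)\le2r_v$ for every vertex $v$.
\item[(I2)] $|uv|\ge\eps f(u)/13$ for any two distinct vertices $u,v$.
\item[(I3)] Every $x\in\TT$ has a vertex within distance $24\eps f(x)$.
\end{itemize}
In a quiet mesh, (I1) follows from~\eqref{eq:g} and (R2). Suppose that (I1) holds and (R1) does not apply. Then an edge $vu$ has length at most $2\eps r_v$, so $r_u\le3f(u)\le6(1+\eps)r_v$. Consequently,
\begin{equation}\label{eq:two}
\text{all vertices within two edges of $v$ lie within distance $15\eps r_v$ of $v$.}
\end{equation}

\begin{lemma}\label{lem:quality}
In a quiet mesh, a simplex with a vertex $v$ has width $\Omega(r_v)$, and the opposite vertex of each adjacent simplex lies at distance $\Omega(r_v)$ outside its circumsphere. Every facet is $\alpha$-stable, for a constant $\alpha>0$ that depends only on $d$.
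\end{lemma}

\begin{proof}
Let $u_0,\dots,u_m$, with $m\le d+1$, be vertices that are pairwise within two edges, listed from oldest to youngest. Put $h=\eps f(u_0)$. By~\eqref{eq:two} and (I1), the tuple has diameter $O(h)$, and $0.45h\le\eps r_{u_j}\le4h$ for all $j$. Distinct points $p,q\in P$ satisfy $|pq|\ge f(p)$, so $u_1,\dots,u_m$ are Steiner points. For $1\le j\le d$, let $\gamma_j$ be the distance from $u_j$ to the affine hull of its predecessors. Let $\gamma_{d+1}$ be the distance from $u_{d+1}$ to the sphere through its predecessors.

We claim, by induction on $j$, that $\gamma_j\ge\eta h/8$. Rescale so that $h=1$. Up to translation, the tuples $(u_0,\dots,u_j)$ of bounded diameter with $\gamma_1,\dots,\gamma_{j-1}\ge\eta/8$ form a compact set. On some neighborhood of this set the first $j$ points are affinely independent and $\gamma_j$ is uniformly continuous. Since (R3) does not apply, each vector $u_i-u_j$, $i<j$, is within $4\delta/\eps$ of its value when $u_j$ was inserted. For small $\delta$, the tuple at that time therefore lay in this neighborhood, and $\gamma_j$ has since changed by less than $\eta/56$.

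Let $B(c,R)$ be the ball that $u_j$ split. By~\eqref{eq:birth} and~\eqref{eq:two}, the predecessors of $u_j$ were then within distance $16\eps r_{u_j}\le48R$ of it, and hence in $B(c,50R)$. So at that time $\gamma_j\ge\eta R\ge\eta/7$. This proves the claim.

Applied to the vertices of a simplex, the claim gives volume $\Omega(h^d)$, and hence width $\Omega(h)$. Applied to the $d+2$ vertices of two adjacent simplices, it confines them, after rescaling, to a compact family of tuples in which both simplices are nondegenerate and no tuple is cospherical. This gives the second assertion.

Finally, let $c,c'$ be the two circumcenters. The circumradii differ by at most $|cc'|$, so each sphere lies within distance $2|cc'|$ of the other. Thus $|cc'|=\Omega(h)$. A vertex of the common facet is at distance $O(h)$ from $c$ and $c'$. Its distance from the line $cc'$ is the circumradius of the facet, which is $\Omega(h)$. So it sees $cc'$ at an angle $\Omega(1)$.
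\end{proof}

The margins in Lemma~\ref{lem:quality} are uniform. By continuity, a quiet triangulation therefore remains the unique Delaunay triangulation of $M$ up to and including the first moment at which a rule applies. In particular, the motion itself never causes a flip.

\begin{lemma}\label{lem:inv}
The invariants (I1)--(I3) always hold, and every ball split by (R1) is admissible.
\end{lemma}

\begin{proof}
We use induction on the number of operations. Invariant (I1) holds at the start of a term and in a quiet mesh. By continuity it holds when a repair begins, and $f$ does not change during the repair.

For (I2), note that $|uv|\ge\eps f(v)/12$ implies $|uv|\ge\eps f(u)/13$, since $f$ is $1$-Lipschitz. The invariant holds for $M=P$. Deletions preserve it, and so do insertions, by~\eqref{eq:birth}. (In particular, the initial construction terminates.) In a quiet mesh, the younger endpoint $v$ of an edge $uv$ is a Steiner point, and~\eqref{eq:birth} and (R3) give
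\[
|uv|\ge\eps r_v/5.5-\delta r_v\ge\eps r_v/6\ge\eps f(v)/12 .
\]
Each vertex is joined by a Delaunay edge to its nearest vertex, so (I2) persists between repairs.

When (R1) does not apply, a point $x$ is within distance $2\eps r_u\le6\eps f(u)$ of a vertex $u$ of a simplex that contains it. So $x$ has a vertex within distance $7\eps f(x)$. Applying this also to a point at distance $16\eps f(x)$ from $x$, we find two distinct vertices within distance $24\eps f(x)$ of $x$. A deletion occurs only when (R1) does not apply, and it removes a single vertex. Hence (I3) always holds.

If (R1) splits $B(c,R)$, then $R\le24\eps f(c)$ by (I3). Also $R\ge\eps r_u\ge\eps f(u)/2\ge0.45\,\eps f(c)$.
\end{proof}

By (I2), the open balls $B_v=B(v,\eps f(v)/26)$ are pairwise disjoint. Each contributes $\Omega(1)$ to $S(t)$, so $|M|=O(S(t))$. By (I2) and (I3), every vertex has degree $O(1)$.

\subsection{The number of changes}

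\begin{lemma}\label{lem:end}
If a rule ends a term of $v$, then there are a point $b\in P$ and a subinterval of the term during which $|bv|\le10r_v$ and over which the vector $b-v$ changes by at least $\delta r_v$.
\end{lemma}

\begin{proof}
Suppose not. Let $b\in P$ be within distance $9r_v$ of $v$ at some moment of the term. Then, throughout the term, $b-v$ differs by less than $\delta r_v$ from its value at that moment. Otherwise we could move forward or backward in time until the difference first equals $\delta r_v$, and obtain the required subinterval.

Apply this to the two points nearest to $v$ at either end of the term. We find that $f(v)$ has changed by at most $\delta r_v$. But initially $r_v/1.1\le f(v)\le r_v$, whereas (R2) requires $f(v)\le r_v/2$ or $f(v)\ge2r_v/1.1$. So the term was ended by (R3), because of some older vertex $u$. By~\eqref{eq:two} and (I1) we then have $r_u\le7r_v$, so the anchor $b$ of $u$ is within distance $8r_v$ of $v$. Since $b-u$ is constant, $b-v$ has changed by at least $\delta r_v$ during the term, a contradiction.
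\end{proof}

We have $r_v\ge1/(2\Delta)$ and the motion is uniformly continuous. Hence the lengths of the terms ended by rules are bounded away from zero. Since $|M|$ is bounded, the scheme performs finitely many operations.

Let $N$ be the number of terms ended by rules. There are at most $N$ deletions, and so at most $N+O(S)$ insertions. A simplex that is new after a repair has a new vertex, or has a deleted vertex in its closed circumscribed ball. By (I2) and (I3), each insertion or deletion accounts for $O(1)$ such simplices. Therefore
\begin{equation}\label{eq:cost}
\text{the cost of the mesh is }O(S+N).
\end{equation}

It remains to bound $N$. Let $w_v(t)$ be the largest value of $|\dot b-\dot v|$ over the points $b\in P$ within distance $10r_v$ of $v$. For $x\in B_v$ we have $0.3r_v\le f(x)\le3r_v$. So the ball $B(x,40f(x))$ contains all these points, among them the anchor of $v$, and $w(x)\ge w_v$. The balls $B_v$ are disjoint and have volume $\Omega(r_v^d)$, whence
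\begin{equation}\label{eq:terms}
\sum_{\text{terms}}\int\frac{w_v(t)}{r_v}\,dt=O(J).
\end{equation}
By Lemma~\ref{lem:end}, each of the $N$ terms contributes at least $\delta$ to this sum. So $N=O(J)$.

Every simplex has a Steiner vertex $v$. By Lemma~\ref{lem:quality}, the constant $2\eps r_v$ can serve as its nominal size. We have proved the following.

\begin{theorem}\label{thm:upper}
There are constants $A_0$ and $\alpha>0$, depending only on $d$, with the following property. For every continuous motion, the scheme maintains an $A_0$-stable kinetic mesh which, at each time $t$, is a Delaunay triangulation with $O(S(t))$ simplices, bounded degree, and only $\alpha$-stable facets. If the motion is piecewise $C^1$, its cost is $O(S+J)$.
\end{theorem}

\section{A Kinetic Data Structure}\label{sec:kds}

The rules are local except for the estimate $g$, since $f(v)$ may be determined by points that are many edges away from $v$. We let the mesh itself carry this information, in the spirit of vector propagation for distance transforms~\cite{Dan}.

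\paragraph{Witnesses.}
Each vertex $v$ stores a set $W(v)$ of two points of $P$, and $g(v)$ is the larger of their distances from $v$. Clearly $g(v)\ge f(v)$. In the initial mesh, $W(v)$ consists of the two nearest points. A vertex inserted by (R1) copies the witnesses of the vertex $u$ named in that rule, and takes one of them as its anchor.

Put $L=10^4$; we may assume that $L\eps$ is small. There is a constant $k$ such that vertices $u,v$ with $|uv|\le2L\eps f(u)$ are always within $k$ edges of each other. Indeed, by (I2) and (I3), the segment $uv$ meets $O(1)$ simplices. We add one rule, with priority over all the others.
\begin{itemize}
\item[(R0)] If $u$ is within $k$ edges of $v$ and some $q\in W(u)\setminus W(v)$ has $|vq|\le g(v)-\eps r_v$, replace the farther witness of $v$ by $q$.
\end{itemize}
This rule never increases $g(v)$, and a point of $P$ always remains its own witness.

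\begin{lemma}\label{lem:witness}
If (I1)--(I3) hold and (R0) does not apply, then $g(v)\le1.05f(v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
If the two points nearest to $v$ are its witnesses, then $g(v)=f(v)$. Otherwise there is a point $q\in P\setminus W(v)$ with $|qv|\le f(v)$. Choose $q=x_0,x_1,\dots,x_m=v$ along the segment $qv$ with $|x_ix_{i+1}|=L\eps f(x_i)$, except that the last step may be shorter. Since $f(x_i)\le2f(v)$,
\[
\sum_{i=0}^m\eps f(x_i)\le|qv|/L+4\eps f(v)\le5f(v)/L .
\]
Let $u_i$ be a vertex nearest to $x_i$, so that $u_0=q$ and $u_m=v$. By (I3), consecutive vertices $u_i$ are within $k$ edges of each other. Put $\lambda_i=\sum_{j=1}^i(|u_{j-1}u_j|+\eps r_{u_j})$. From $|u_ix_i|\le24\eps f(x_i)$ and $r_{u_i}\le4f(x_i)$ we get
\[
\lambda_m\le|qv|+260f(v)/L\le1.05f(v).
\]

It suffices to show, by induction on $i$, that $q\in W(u_i)$ or $g(u_i)\le\lambda_i$. This holds for $i=0$. Let $i\ge1$ and $q\notin W(u_i)$. If $q\in W(u_{i-1})$, then $g(u_i)<|u_iq|+\eps r_{u_i}\le\lambda_i$, because (R0) does not apply. Otherwise $g(u_{i-1})\le\lambda_{i-1}$, so both witnesses of $u_{i-1}$ are within distance $\lambda_i-\eps r_{u_i}$ of $u_i$. Either they are the witnesses of $u_i$, or (R0) does not apply to one of them that lies outside $W(u_i)$. In both cases $g(u_i)\le\lambda_i$.
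\end{proof}

The lemma applies between repairs and just before each insertion. A new vertex $y$ therefore has $g(y)\le1.05f(u)+|uy|\le1.1f(y)$. Thus~\eqref{eq:g} is carried along by the same induction as (I1)--(I3).

\paragraph{Analysis.}
Consider the sum of the distances from $v$ to its two witnesses during one term. It starts at no more than $2r_v$. It grows at rate at most $2w_v(t)$, because the witnesses stay within distance $2r_v$. Each application of (R0) at $v$ lowers it by at least $\eps r_v$. There are $O(S+J)$ terms, so by~\eqref{eq:terms} the rule is applied $O(S+J)$ times in all.

The certificates of the KDS assert that no rule applies. There are $O(1)$ of them for each vertex, each of constant description complexity. All vertices move along polynomials of degree at most $s$, so, as usual in this framework, a failure time can be found in constant time. An operation changes the triangulation only locally and affects $O(1)$ certificates. It therefore takes $O(\log S)$ time, including the updates of the event queue.

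Finally, if $p\in P$ is the anchor or a witness of $v$, then $|pv|\le2r_v\le6f(v)$. By (I2) there are $O(1)$ such vertices for each of the $O(\log\Delta)$ dyadic ranges of $f(v)$. We summarize.

\begin{theorem}\label{thm:kds}
Under algebraic motion, the mesh of Theorem~\ref{thm:upper} can be maintained by a KDS that uses $O(S(t))$ storage at time $t$. After its initial construction it processes $O(S+J)$ events, in $O((S+J)\log S)$ total time. At any moment, $O(\log\Delta)$ certificates depend on the trajectory of any one point of $P$.
\end{theorem}

\noindent{\bf Remark:} One failure may trigger several operations at the same instant. The theorem bounds their total number, and we do not claim a worst-case bound for a single repair.

\section{A Matching Lower Bound}\label{sec:lower}

\paragraph{Stable spanners.}
A \emph{kinetic graph} is a finite sequence of graphs, valid on consecutive closed intervals that cover $[0,1]$, whose vertices move continuously and include $P$. Parallel edges are allowed. A \emph{link} is an edge together with an interval of time, as for the elements of a mesh. The kinetic graph is an \emph{$A$-stable spanner} if
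\begin{itemize}
\item[(S1)] at every moment, any two vertices $u,v$ are joined by a path of length at most $A|uv|$; and
\item[(S2)] each link $e$ has a \emph{weight} $\ell_e$, and its length stays in $[\ell_e/A,\ell_e]$.
\end{itemize}
The weight of a path is thus at least its length, and $u,v$ are always joined by a path of weight at most $A^2|uv|$. Give each element $\sigma$ of an $A$-stable mesh its own copies of its edges, with weight $\ell_\sigma$. By Lemma~\ref{lem:static}(i), this produces an $A$-stable spanner with $\binom{d+1}{2}$ links per element.

Fix an $A$-stable spanner and put $\Lambda=2A^2$. We first show that a large change in the distance between two points forces changes close to them.

\begin{lemma}\label{lem:path}
Let $p,q\in P$, and suppose that $|pq|=\lambda$ at time $t$ and $|pq|=\Lambda\lambda$ at time $t'$. Then there is a set of links of total weight at least $\lambda$ with the following property. Each of them has weight at most $\Lambda\lambda$, and it begins or ends at a time strictly between $t$ and $t'$ at which it lies within distance $\Lambda\lambda$ of $p$.
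\end{lemma}

\begin{proof}
By reversing time we may assume that $t<t'$. In the graph valid just after $t$, choose a simple path from $p$ to $q$ of weight at most $A^2\lambda$. We maintain the path as follows. When some of its links end, consider each maximal run of such links. Its endpoints survive, since each is $p$, $q$, or an endpoint of a surviving link. Replace the run by a path in the new graph of at most $A^2$ times its weight. Then erase loops.

Stop as soon as the weight of the path is at least $\Lambda\lambda$. This happens before $t'$, because the weight is always at least $|pq|$. Every replaced link lay, when it ended, on a simple path from $p$ of weight less than $\Lambda\lambda$. So it has the stated property and is counted once. If the replaced links have total weight $X$, then $2A^2\lambda\le A^2\lambda+A^2X$, and hence $X\ge\lambda$.
\end{proof}

\paragraph{Frames.}
Next we divide the strain into portions of bounded size, to each of which Lemma~\ref{lem:path} applies. For this we maintain a lazy net at each scale, much as in~\cite{CMP,GGN}, but only for the purpose of the analysis. Put $\kappa=\Lambda+2$ and $\Gamma=\Lambda\kappa$.

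Let $\rho$ be an integer power of $2$. A point $p\in P$ is \emph{$\rho$-busy} if $\rho\le|pq|\le2\rho$ for some $q\in P$. This requires $1/(2\Delta)\le\rho\le\sqrt d$. Whenever, at a time $t<1$, a $\rho$-busy point $z$ is at distance at least $\Lambda\rho$ from the centers of all open frames of scale $\rho$, we \emph{open a frame} of scale $\rho$ with the moving center $z$. Frames are opened one at a time. We \emph{close} the frame at the first moment at which, for some $q\in P$ and some
\[
\lambda\in\{\rho/\Lambda,\ \rho,\ 2\rho,\ \kappa\rho\},
\]
the distance $|zq|$ has taken both values $\lambda$ and $\Lambda\lambda$ since the opening. A frame that is not closed in this way is closed at time $1$. A frame is not open at its closing time. Speeds are bounded, so there are finitely many frames.

The opening rule and the intermediate value theorem give the following properties.
\begin{itemize}
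\item[(F1)] At every time $t<1$, each $\rho$-busy point is within distance $\Lambda\rho$ of the center of an open frame of scale $\rho$.
\item[(F2)] The centers of two open frames of scale $\rho$ are more than $\rho$ apart. (Use $\lambda=\rho$ for the younger frame.)
\item[(F3)] If a point is within distance $\kappa\rho$ of $z$ at some moment when the frame is open, then it is within distance $\Gamma\rho$ of $z$ at all such moments. (Use $\lambda=\kappa\rho$.)
\end{itemize}

\begin{lemma}\label{lem:many}
Under algebraic motion, the number of frames is $\Omega(J)$.
\end{lemma}

\begin{proof}
Let $F$ be a frame with center $z$ and scale $\rho$, open during the interval $I$. Let $m_F(t)$ be the largest value of $|\dot q-\dot z|$ over the points $q\in P$ within distance $\kappa\rho$ of $z$ at time $t$. For each such point, (F3) bounds the polynomial $q-z$ by $\Gamma\rho$ on all of $I$. Markov's inequality gives $m_F(t)\le2s^2\Gamma\rho/|I|$. Hence
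\begin{equation}\label{eq:markov}
\int_I\frac{m_F(t)}{\rho}\,dt\le2s^2\Gamma,
\end{equation}
no matter how many points are near $z$.

Fix $t<1$ and $x\in\TT$. The set $X=P\cap B(x,40f(x))$ has at least two points. Let $p,q$ realize its diameter, and choose $\rho$ with $\rho\le|pq|<2\rho$. By (F1) there is an open frame $F$ of scale $\rho$ whose center $z$ has $|pz|\le\Lambda\rho$. Assign $x$ to the oldest such frame. Then $X\subseteq B(z,\kappa\rho)$, so $w(x)\le2m_F(t)$. Moreover,
\[
\rho\le80f(x)\qquad\text{and}\qquad|xz|\le(40+80\Lambda)f(x).
\]
By~\eqref{eq:int}, the integral of $w/f^{d+1}$ over the points assigned to $F$ is $O(m_F(t)/\rho)$. Now sum over the frames, integrate over time, and use~\eqref{eq:markov}.
\end{proof}

\begin{lemma}\label{lem:few}
The number of frames is $O\bigl(\sum_e\min\{1,\Delta\ell_e\}\bigr)$, where the sum is over all links.
\end{lemma}

\begin{proof}
Let a frame have center $z$ and scale $\rho$. We find links of total weight at least $\rho/\Lambda$, each of weight at most $\Gamma\rho$, that begin or end within distance $\Gamma\rho$ of $z$.

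If the frame is closed by the distance condition, Lemma~\ref{lem:path} provides such links, at times when the frame is open. Otherwise it stays open until time $1$. Let $q$ be a point that made $z$ busy at the opening. The cases $\lambda=\rho/\Lambda$ and $\lambda=2\rho$ show that $\rho/\Lambda\le|zq|\le2\Lambda\rho$ at time $1$. We take the links of a simple path from $z$ to $q$ of weight at most $A^2|zq|\le\Gamma\rho$. They all end at time $1$.

Let the frame charge $\Lambda\ell_e/\rho$ to each of its links $e$, for a total of at least $1$. Now fix $e$ and $\rho$. By (F2) and packing, $O(1)$ frames of scale $\rho$ charge $e$ at its beginning, and $O(1)$ at its end. Only scales $\rho\ge\max\{\ell_e/\Gamma,1/(2\Delta)\}$ occur. The charges to $e$ are thus bounded by a geometric series with sum $O(\min\{1,\Delta\ell_e\})$.
\end{proof}

The two lemmas show that, under algebraic motion, every $A$-stable spanner satisfies
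\begin{equation}\label{eq:lower}
\sum_e\min\{1,\Delta\ell_e\}=\Omega(J).
\end{equation}
In particular, it has $\Omega(J)$ links. Together with Lemma~\ref{lem:static}(ii) and Theorems~\ref{thm:upper} and~\ref{thm:kds}, this gives our main result.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, $s\ge1$ and $A\ge A_0$. For every algebraic motion of degree at most $s$, the least cost of an $A$-stable kinetic mesh is $\Theta(S+J)$. Both the cost of the mesh of Theorem~\ref{thm:upper} and the number of events of its KDS are at most a constant times this minimum.
\end{theorem}

In the usual KDS model a simplex may grow or shrink at no charge, but every vertex follows an algebraic flight plan, and a new flight plan requires renewing the incident simplices. Inequality~\eqref{eq:lower} covers this model too.

\begin{corollary}\label{cor:alg}
Let a kinetic mesh of $P$ have aspect ratio at most $A$, and let the vertices of each element move along polynomials of degree at most $s$ during its interval. Then its cost is $\Omega(S+J/\log\Delta)$. Hence the cost of our mesh is larger by at most a factor $O(\log\Delta)$.
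\end{corollary}

\begin{proof}
Consider an edge of an element. Its squared length is a positive polynomial of degree at most $2s$. Unless the length is constant, cut the interval at the times when the length is a power of $2$. For each $i$ this gives $O(s)$ links with length in $[2^{i-1},2^i]$, to which we give the weight $2^i$. By Lemma~\ref{lem:static}(i) we obtain a $\max\{A,2\}$-stable spanner. Simplices have bounded volume and aspect ratio, so all lengths are $O(1)$. Each element therefore contributes $O(\log\Delta)$ to the sum in~\eqref{eq:lower}. The term $S$ comes from Lemma~\ref{lem:static}(ii).
\end{proof}

\section{Further Properties of the Mesh}\label{sec:prop}

\paragraph{Smooth flows.}
Suppose that $|\dot p-\dot q|\le K|pq|$ for all $p,q\in P$, as happens when the points are carried by a $K$-Lipschitz velocity field. Then $w\le80Kf$, so $J\le80KS$. The cost of the whole motion is $O((1+K)S)$. For constant $K$ this is proportional to the size of a single mesh.

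\paragraph{The worst case.}
We now bound the strain of an arbitrary algebraic motion. By Markov's inequality all speeds are $O(1)$. Where $f(x)\ge1/n$, the point $p$ nearest to $x$ satisfies $f(x)\ge\max\{|xp|,1/n,1/(2\Delta)\}$. By~\eqref{eq:int}, this region contributes $O(n\min\{n,\Delta\})$ to $J$.

The region $f(x)<1/n$ is empty unless $\Delta>n/2$. A pair $p,q$ that determines $w(x)$ there has $|pq|\le80/n$ and $f(x)\ge\max\{|xp|,|pq|\}/80$. By~\eqref{eq:int}, the pair contributes $O(\int|\dot p-\dot q|/|pq|\,dt)$, integrated over the times when $|pq|\le80/n$. Each coordinate $y$ of $p-q$ is monotone on $O(s)$ intervals, so
\[
\int_{|y|\le80/n}\frac{|\dot y|\,dt}{\max\{|y|,1/\Delta\}}=O(\log(2+\Delta/n)).
\]
Summing over coordinates and pairs, we get $J=O(n^2\log(1+\Delta/n))$ for all $\Delta$. The same bound holds for $S=O(n\log\Delta)$, since $(1+\Delta/n)^n\ge\Delta$.

For a matching example, let $n$ be large and let $\Delta\ge Cn^{1/d}$, with $C$ a large constant. Put $m=\lfloor\min\{n,\Delta\}/2\rfloor$. A \emph{row} consists of $m$ points on a line parallel to the first axis, with first coordinates $i/(2m)$, $0\le i<m$. Place $\lfloor n/(2m)\rfloor$ pairs of rows on distinct lines of a grid of spacing $1/\Delta$, with the two rows of each pair on adjacent lines. In each pair one row stands still and the other moves along its line at speed $1/4$.

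Let $p$ be one of the $\Omega(n)$ stationary points with first coordinate at least $1/4$, and let $D_p$ be its distance to the points of the partner row. Then $D_p\le1/\Delta+1/(4m)$, and it follows that $f(p)\le D_p\le2f(p)$. Indeed, for $\Delta<n$ we have $D_p\le2/\Delta$, while for $\Delta\ge n$ there is one pair of rows and $f(p)=\min\{D_p,1/(2m)\}$. The balls $B(p,f(p)/2)$ have disjoint interiors, and each contributes $\Omega(1/D_p)$ to $\int w/f^{d+1}$. During the motion $\Omega(m)$ points pass $p$, so
\[
\int_0^1\frac{dt}{D_p}=\Omega\Bigl(m\int_0^{1/(4m)}\frac{du}{u+1/\Delta}\Bigr)
=\Omega\Bigl(m\log\Bigl(1+\frac{\Delta}{4m}\Bigr)\Bigr).
\]
Summing over $p$ gives $J=\Omega(n^2\log(1+\Delta/n))$. By Theorem~\ref{thm:main} we obtain the following.

\begin{theorem}\label{thm:worst}
Under algebraic motion in any fixed dimension, the cost of our mesh and the number of events of its KDS are $O(n^2\log(1+\Delta/n))$. For $\Delta\ge Cn^{1/d}$ there is a linear motion of at most $n$ points for which every $A$-stable kinetic mesh has cost $\Omega(n^2\log(1+\Delta/n))$.
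\end{theorem}

For dense sets, where $\Delta=O(n^{1/d})$, the bound is $O(n^{1+1/d})$.

\paragraph{Arbitrary motions.}
Algebraicity entered the lower bound only through~\eqref{eq:markov}. It cannot simply be dropped, because small, rapid vibrations have large strain and require no changes. Our scheme ignores such vibrations, however, and it remains competitive if the other mesh is sufficiently stiff. Call an $A$-stable mesh \emph{$\theta$-stiff} if, between any two moments in the interval of an element $\sigma$, each edge vector of $\sigma$ changes by at most $\theta\ell_\sigma$.

\begin{theorem}\label{thm:cont}
Let $\theta=\delta/(22A^2)$. For every continuous motion, the cost of the scheme of Section~\ref{sec:mesh}, with $g=f$, is at most a constant times the cost of any $\theta$-stiff $A$-stable kinetic mesh.
\end{theorem}

\begin{proof}
By~\eqref{eq:cost} and Lemma~\ref{lem:static}(ii), it suffices to bound $N$ by a constant times the number of links of the other mesh. Consider a term of $v$ that is ended by a rule, let $a$ be the anchor of $v$, and put $\lambda=11r_v$. Lemma~\ref{lem:end} gives a point $b$ and an interval $I$ during which $|ab|\le\lambda$ and over which $b-a$ changes by at least $\delta r_v$. Maintain a path from $a$ to $b$ during $I$, as in the proof of Lemma~\ref{lem:path}.

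While the replaced links have total weight less than $\lambda$, the total weight ever put on the path, counted with multiplicity, is less than $2A^2\lambda$. Between replacements, the change in $b-a$ is the sum of the changes of the edge vectors along the path. Each stay of a link $e$ on the path contributes at most $\theta\ell_e$. If the replaced weight never reached $\lambda$, then $b-a$ would change by less than $2\theta A^2\lambda=\delta r_v$, a contradiction.

Stop when the replaced weight first reaches $\lambda$. Each replaced link has weight $O(r_v)$ and ends, during the term, within distance $O(r_v)$ of $v$. Charge $\ell_e/\lambda$ to each such link $e$. By (I1) and (I2), a link is charged by $O(1)$ terms for each dyadic range of $r_v$, and only when $r_v=\Omega(\ell_e)$. So its total charge is $O(1)$.
\end{proof}

Two questions remain. The first is whether a polylogarithmic guarantee holds against meshes of bounded aspect ratio that pay neither for changes of size nor for changes of flight plan. Lengths of paths carry no information there, and a conformal invariant may have to take their place. The second is whether Theorem~\ref{thm:main} extends to domains with moving polyhedral boundaries.

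\end{document}
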